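\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\Rdp}{\mathbb{R}_+^d}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remark1}{Remark 1}
\newtheorem*{remark2}{Remark 2}
\numberwithin{equation}{section}

\begin{document}

\title[The multiplier theorem for mixed systems]{A short proof of the joint
multiplier theorem for mixed systems of operators}
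\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wr\'obel's Marcinkiewicz-type theorem for joint
spectral multipliers that are holomorphic in some variables and finitely
differentiable in the others. The multiplier is written in logarithmic
coordinates and expanded in modulated Gaussians. Besides the spectral theorem,
the only fact about operators that we quote is Cowling's $H^\infty$ calculus for
a single generator in the right half-plane.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $T_1,\ldots,T_d$ are non-negative self-adjoint operators on
$L^2(X,\nu)$ whose spectral projections commute, and that each of them generates
a symmetric contraction semigroup. With $E$ denoting their joint spectral
measure, every bounded Borel function $m$ defines an operator
$$m(T)=\int m(\la)\,dE(\la)$$
on $L^2(X,\nu)$. How regular $m$ must be for $m(T)$ to act on $L^p(X,\nu)$
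depends on the growth of the imaginary powers $T_j^{iu}$. Exponential growth
leads to holomorphy in the $j$-th variable, and polynomial growth to a condition
on finitely many derivatives.

For one operator this principle was developed by Meda \cite{Meda}, Cowling and
Meda \cite{CM}, and Cowling, Doust, McIntosh, and Yagi \cite{CDMY}.
Garc\'ia-Cuerva, Mauceri, Meda, Sj\"ogren, and Torrea \cite{GMMST} reached the
critical sector by imposing smoothness on its boundary. Lower orders of
smoothness, again for one operator, were later obtained by Kriegler and Weis
\cite{KW} and by Haase and Pannasch \cite{HP}. For several operators, holomorphic
joint calculi in larger sectors are studied in \cite{AFM,FM,LLM,ALM}.

The main theorem of Wr\'obel's paper \cite[Theorem 3.1]{W} (see also
\cite{WPhD}) allows both kinds of growth in one system and does not enlarge the
sectors. Its proof has three stages. The first is a two-sided estimate for a
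$d$-parameter $g$-function, drawn from a $d$-variable version of a theorem of
Albrecht, Franks, and McIntosh \cite[Theorem 5.3]{AFM}. The second is a
multivariate form of Meda's criterion, in which vector-valued Mellin integrals
are inserted into the $g$-function. The third is an estimate of the Mellin
transform of $(t\la)^Ne^{-t\cdot\la}m(\la)$ by means of a dyadic decomposition.

The purpose of this article is to prove the same theorem, restated below as
Theorem \ref{thm:LA}, more simply. Put $M(x)=m(e^{x_1},\ldots,e^{x_d})$ and
$G(x)=e^{-|x|^2}$, and let $V(y,\cdot)$ be the Fourier transform of
$M\,G(\cdot-y)$. Everything rests on the scalar identity
\begin{equation}\label{eq:rep}
M(x)=c_d\int_{\R^d}\int_{\R^d}V(y,u)\,G(x-y)^2\,e^{iu\cdot x}\,dy\,du.
\end{equation}
When $x=\log T$, the exponential becomes $T^{iu}$, and the two Gaussians can be
placed on the two sides of an inner product. Since $G$ is entire and has a
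product form, the integral in $y$ is controlled by the one-operator calculus and
Khintchine's inequality for finite sums (Lemma \ref{lem:bil}). Since $G$ decays
rapidly on horizontal lines, it also serves as a cut-off that survives a change
of contour, and this controls the integral in $u$ (Lemma \ref{lem:decay}). Thus
we need no result on joint $H^\infty$ calculi or multi-parameter $g$-functions,
no vector-valued integrals, and no partition of unity.

The ingredients have precedents. The closest is the argument of Cowling and Meda
\cite[Theorem 2.1]{CM}, who write a multiplier of one operator as an integral of
imaginary powers composed with multipliers of Laplace transform type. The change
of contour comes from \cite[Theorem 2.2]{GMMST} and is also used in \cite{W}.
Lemma \ref{lem:bil} is a weak quadratic estimate of the kind introduced in
\cite{CDMY}, and proving such bounds with random signs, or products of them, is a
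standard device \cite{CDMY,FM,LLM}. Gaussians appear in the functional calculus
on strips in the work of Haak and Haase \cite{HH}, and holomorphic localizing
functions in \cite{HP}. Finally, \eqref{eq:rep} is the inversion formula for the
short-time Fourier transform \cite[Chapter 3]{Gro}. Our contribution is to
combine these into a direct proof for systems. The weak type results of
\cite[Section 4]{W} are a separate matter and are not discussed here.

\section{Preliminaries}
\label{sec:Prem}

The measure $\nu$ is $\sigma$-finite, and $T=(T_1,\ldots,T_d)$ is a system of
non-negative self-adjoint operators on $L^2=L^2(X,\nu)$ with commuting spectral
projections. As in \cite{W}, we assume for $j=1,\ldots,d$ that
\begin{equation}\tag{CTR}\label{contra}
\|e^{-tT_j}f\|_q\le\|f\|_q,\qquad t>0,\quad 1\le q\le\infty,\quad f\in L^2\cap L^q,
\end{equation}
and
\begin{equation}\tag{ATL}\label{noatom}
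E_{T_j}(\{0\})=0.
\end{equation}
Then $E$ is carried by $\Rdp=(0,\infty)^d$, and for bounded Borel $m$,
\begin{equation}\label{eq:spec}
\langle m(T)f,h\rangle=\int_{\Rdp}m(\la)\,dE_{f,h}(\la),\qquad f,h\in L^2,
\end{equation}
where $E_{f,h}=\langle E(\cdot)f,h\rangle$ is a complex measure of finite total
variation.

Inequalities between vectors, as well as $e^x$ and $\log\la$, are understood
coordinatewise. We write $\mathbf 1=(1,\ldots,1)$, $z\cdot w=\sum_jz_jw_j$,
$T^{iu}=T_1^{iu_1}\cdots T_d^{iu_d}$, $p'=p/(p-1)$, and
$\widehat F(u)=\int F(x)e^{-iu\cdot x}dx$. The operator norm on $L^p$ is
$\|\cdot\|_{p\to p}$.

We quote three classical results. The first concerns a single operator.

\begin{thm}[{Cowling \cite[Theorem 3]{Cow}}]\label{thm:Cow}
Let $1<p<\infty$. There is a constant $C_p$ such that, for every non-negative
self-adjoint operator $S$ satisfying \eqref{contra} and \eqref{noatom}, and every
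bounded holomorphic function $b$ on the right half-plane,
$$\|b(S)\|_{p\to p}\le C_p\sup_{\Real z>0}|b(z)|.$$
\end{thm}

Smaller sectors suffice, see \cite{Cow} and \cite[Theorem 1]{CD}, but we do not
need this.

The second is Khintchine's inequality for products \cite[Appendix D]{Stein}. Let
$r_{j,q}$, $1\le j\le d$, $q\in\Z$, be independent, uniformly distributed signs,
and put $r_k=r_{1,k_1}\cdots r_{d,k_d}$ for $k\in\Z^d$. Then, for finitely
supported complex families $(c_k)$,
\begin{equation}\label{eq:Khin}
\Big(\sum_k|c_k|^2\Big)^{1/2}\le C^d\,\EE\Big|\sum_kr_kc_k\Big|.
\end{equation}
This follows by induction from the case $d=1$. Indeed, if we write the sum as
$\sum_qr_{d,q}Z_q$, then
$C\,\EE|\sum_qr_{d,q}Z_q|\ge\EE(\sum_q|Z_q|^2)^{1/2}\ge(\sum_q(\EE|Z_q|)^2)^{1/2}$.

The third is Fatou's theorem for the poly-sector
$$\bS_\phi=\{z\in(\C\setminus\{0\})^n\colon|\Arg z_j|<\phi_j,\ j=1,\ldots,n\},
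\qquad\phi\in(0,\pi/2)^n,$$
which is conformally a polydisc. A bounded holomorphic function on $\bS_\phi$
has, for each $\ve\in\{-1,1\}^n$ and almost every $\la\in\R_+^n$, a
non-tangential limit at
$(e^{i\ve_1\phi_1}\la_1,\ldots,e^{i\ve_n\phi_n}\la_n)$, and it is the Poisson
integral of these boundary values; see \cite[Chapter XVII]{Zyg} and
\cite[Chapter 2]{RudP}.

\section{The general multiplier theorem}
\label{sec:LA}

Fix $1<p<\infty$ and split the system as
$T=(L,A)=(L_1,\ldots,L_n,A_1,\ldots,A_l)$, where $n+l=d$ and either group may be
empty. We assume that, for some $\phi\in(0,\pi/2)^n$, $\theta\in[0,\infty)^n$,
and $\sigma\in[0,\infty)^l$, which may depend on $p$,\footnote{In \cite{W} the
second bound is written for each $A_j$ separately, for positive $v_j$ and all
$p$. Duality and multiplication give the joint form \eqref{imaA}, which is the
one used in the proof there. By $\mC(p,A)$ we mean the constant in the joint
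form.}
\begin{align}
\|L^{iu}\|_{p\to p}&\le\mC(p,L)\prod_{j=1}^n(1+|u_j|)^{\theta_j|1/p-1/2|}
e^{\phi_j|u_j|},&&u\in\R^n,\label{imaL}\\
\|A^{iv}\|_{p\to p}&\le\mC(p,A)\prod_{j=1}^l(1+|v_j|)^{\sigma_j|1/p-1/2|},
&&v\in\R^l.\label{imaA}
\end{align}

\begin{defi}
Let $\rho$ be a multi-index. A bounded function $m$ on $\Rdp$ satisfies the
\emph{Marcinkiewicz condition of order $\rho$} if $\partial^\gamma m$ exists for
all $\gamma\le\rho$ and\footnote{The square root is not printed in \cite{W}. It
is needed for the estimate in the theorem to be homogeneous in $m$.}
$$\|m\|_{Mar,\rho}:=\max_{\gamma\le\rho}\,\sup_{R\in\Rdp}
\bigg(\int_{R<\la<2R}|\la^\gamma\partial^\gamma m(\la)|^2\,
\frac{d\la_1}{\la_1}\cdots\frac{d\la_d}{\la_d}\bigg)^{1/2}<\infty.$$
\end{defi}

\begin{thm}[{Wr\'obel \cite[Theorem 3.1]{W}}]\label{thm:LA}
Assume \eqref{contra}, \eqref{noatom}, \eqref{imaL}, and \eqref{imaA}. Let $m$ be
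a bounded Borel function on $\bS_\phi\times\R_+^l$ such that $m(\cdot,a)$ is
holomorphic for every $a\in\R_+^l$. Suppose that the boundary functions
$$m_\ve(\la,a)=m(e^{i\ve_1\phi_1}\la_1,\ldots,e^{i\ve_n\phi_n}\la_n,a),
\qquad\ve\in\{-1,1\}^n,$$
satisfy the Marcinkiewicz condition of an order
$\rho>|1/p-1/2|(\theta,\sigma)+\mathbf 1$. Then $m(L,A)$ extends to a bounded
operator on $L^p$, and
$$\|m(L,A)\|_{p\to p}\le C\,\mC(p,L)\,\mC(p,A)\max_\ve\|m_\ve\|_{Mar,\rho},$$
where $C$ depends only on $p$, $d$, and the orders $\rho,\theta,\sigma$.
\end{thm}

\begin{remark1}
We shall integrate by parts and apply Fourier inversion pointwise. For this the
derivatives of $m_\ve$ should also be distributional derivatives, and $m$ should
be continuous on $\Rdp$. Both properties are routine consequences of the
hypotheses and are used tacitly in \cite{W}. We check them in
Lemma \ref{lem:reg}.
\end{remark1}

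\begin{remark2}
The proof uses only the $L^1$ means of $\la^\gamma\partial^\gamma m_\ve$ over the
boxes $R<\la<2R$. Hence the theorem remains true with these in place of the
$L^2$ means.
\end{remark2}

We need two lemmas, the first about the operators alone and the second about the
function $m$ alone. Let
$$G(z)=e^{-z\cdot z},\quad z\in\C^d,\qquad\qquad
G_y=\int_{\Rdp}G(\log\la-y)\,dE(\la),\quad y\in\R^d.$$
Each $G_y$ is a bounded self-adjoint operator on $L^2$. From now on the constants
implicit in $\lesssim$ depend only on $p$, $d$, and $\rho$.

\begin{lem}\label{lem:bil}
For $f\in L^2\cap L^p$ and $h\in L^2\cap L^{p'}$ we have
$$\int_{\R^d}|\langle G_yf,G_yh\rangle|\,dy\lesssim\|f\|_p\|h\|_{p'}.$$
\end{lem}

\begin{proof}
Fix $y\in\R^d$ and a positive integer $N$, and let $I=\{-N,\ldots,N\}^d$. For
every choice of the signs,
$$\sum_{k\in I}r_kG_{y+k}=b_1(T_1)\cdots b_d(T_d),\qquad\textrm{where}\quad
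b_j(z)=\sum_{q=-N}^Nr_{j,q}\,e^{-(\log z-y_j-q)^2}.$$
The functions $b_j$ are holomorphic in the right half-plane. There
$|\Imag\log z|<\pi/2$, so that
$$|b_j(z)|\le e^{\pi^2/4}\sup_{t\in\R}\sum_{q\in\Z}e^{-(t-q)^2}\lesssim1.$$
By \eqref{eq:Khin}, applied at each point of $X$, and by Theorem \ref{thm:Cow},
applied to each factor,
$$\Big\|\Big(\sum_{k\in I}|G_{y+k}f|^2\Big)^{1/2}\Big\|_p
\lesssim\EE\,\|b_1(T_1)\cdots b_d(T_d)f\|_p\lesssim\|f\|_p.$$
The same holds for $h$ and $p'$. The Cauchy--Schwarz and H\"older inequalities
now give
$$\sum_{k\in I}|\langle G_{y+k}f,G_{y+k}h\rangle|\lesssim\|f\|_p\|h\|_{p'}.$$
The summands are continuous in $y$ by \eqref{eq:spec}. Let $N\to\infty$ and
integrate over $y\in[0,1)^d$.
\end{proof}

\begin{remark}
It is observed in \cite[Section 3]{W} that the argument of \cite{CM} meets an
obstacle for systems: Laplace transform type multipliers without a product form
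are not known in advance to be bounded. Lemma \ref{lem:bil} is a substitute for
that missing step. It bounds the multiplier
$\la\mapsto\int\kappa(y)G(\log\la-y)^2dy$ for every $\kappa\in L^\infty(\R^d)$.
\end{remark}

Now let $m$ be as in Theorem \ref{thm:LA}. Put
$K=\max_\ve\|m_\ve\|_{Mar,\rho}$ and
$$M(z)=m(e^z),\qquad M_\ve(x)=m_\ve(e^x),\qquad
V(y,u)=\int_{\R^d}M(x)G(x-y)e^{-iu\cdot x}\,dx.$$
To treat all the variables together we set $\phi_j=0$ for $n<j\le d$.

\begin{lem}\label{lem:decay}
For all $y,u\in\R^d$ we have
$$|V(y,u)|\lesssim K\,w(u),\qquad\textrm{where}\quad
w(u)=\prod_{j=1}^d(1+|u_j|)^{-\rho_j}e^{-\phi_j|u_j|}.$$
\end{lem}

\begin{proof}
Fix $y$ and $u$. Choose $\ve$ with $\ve_ju_j=-|u_j|$ for $j\le n$, and let
$\eta=(\ve_1\phi_1,\ldots,\ve_n\phi_n,0,\ldots,0)$. In each variable $z_j$,
$j\le n$, the function $M(z)G(z-y)e^{-iu\cdot z}$ is holomorphic in the strip
$|\Imag z_j|<\phi_j$, and it is $O(e^{-|\Real z-y|^2})$ on the product of these
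strips. By Cauchy's theorem we may therefore replace $x$ by $x+is\eta$, $0<s<1$,
in the integral defining $V$. As $s\to1$, Fatou's theorem and dominated
convergence yield
\begin{equation}\label{eq:shift}
V(y,u)=e^{-\sum_j\phi_j|u_j|}\,\widehat F(u),\qquad\textrm{where}\quad
F(x)=M_\ve(x)\,G(x-y+i\eta).
\end{equation}

Let $\beta\le\rho$. The derivative $\partial^\beta M_\ve(x)$ is a linear
combination of the functions $\la^\gamma\partial^\gamma m_\ve(\la)$,
$\gamma\le\beta$, at $\la=e^x$. The boxes $R<\la<2R$ correspond to cubes of side
$\log2$ in $x$. Hence, by the Cauchy--Schwarz inequality,
$\int_Q|\partial^\beta M_\ve|\,dx\lesssim K$ for every unit cube $Q$. Moreover,
$|\partial^\beta G(x+i\eta)|\lesssim e^{-|x|^2/2}$. Using Leibniz's rule and
summing over the cubes $y+k+[0,1)^d$, $k\in\Z^d$, we obtain
$$|u^\gamma\widehat F(u)|\le\|\partial^\gamma F\|_{L^1(\R^d)}
\lesssim\sum_{\beta\le\gamma}\int_{\R^d}|\partial^\beta M_\ve(x)|\,
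e^{-|x-y|^2/2}\,dx\lesssim K,\qquad\gamma\le\rho.$$
Since $\prod_j(1+|u_j|)^{\rho_j}\lesssim\sum_{\gamma\le\rho}|u^\gamma|$, the
lemma follows from \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LA}]
The function $M\,G(\cdot-y)$ is continuous and integrable, and its Fourier
transform is integrable by Lemma \ref{lem:decay}. Thus, for all $x,y\in\R^d$,
$$M(x)G(x-y)=(2\pi)^{-d}\int_{\R^d}V(y,u)e^{iu\cdot x}\,du.$$
Multiply by $G(x-y)^2$ and integrate in $y$. As $\int G^3=(\pi/3)^{d/2}$, this
gives \eqref{eq:rep} for every $x$, with $c_d=(2\pi)^{-d}(3/\pi)^{d/2}$.

Take $f\in L^2\cap L^p$ and $h\in L^2\cap L^{p'}$. We put $x=\log\la$ in
\eqref{eq:rep} and integrate against $dE_{f,h}(\la)$. By Lemma \ref{lem:decay},
the integral $\iint|V(y,u)|G(x-y)^2\,dy\,du$ is bounded uniformly in $x$, so
Fubini's theorem applies. By \eqref{eq:spec} the result is
$$\langle m(T)f,h\rangle
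=c_d\int_{\R^d}\int_{\R^d}V(y,u)\,\langle G_yT^{iu}f,G_yh\rangle\,dy\,du.$$
We bound $V$ by Lemma \ref{lem:decay}, apply Lemma \ref{lem:bil} to $T^{iu}f$ and
$h$, and then use \eqref{imaL} and \eqref{imaA}. With
$\alpha=|1/p-1/2|(\theta,\sigma)$ this leads to
\begin{align*}
|\langle m(T)f,h\rangle|
&\lesssim K\,\|h\|_{p'}\int_{\R^d}w(u)\,\|T^{iu}f\|_p\,du\\
&\le K\,\mC(p,L)\,\mC(p,A)\,\|f\|_p\|h\|_{p'}
\prod_{j=1}^d\int_\R(1+|t|)^{\alpha_j-\rho_j}\,dt.
\end{align*}
The last integrals are finite because $\rho>\alpha+\mathbf 1$. Taking the
supremum over $h$ with $\|h\|_{p'}\le1$ completes the proof.
\end{proof}

\appendix
\section{Appendix}

Here we verify the two properties mentioned in Remark 1.

\begin{lem}\label{lem:reg}
Let $m$ be as in Theorem \ref{thm:LA}. Then:
\begin{enumerate}[(i)]
\item the pointwise derivatives $\partial^\gamma m_\ve$, $\gamma\le\rho$, are
also distributional derivatives;
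\item $m$ is continuous on $\Rdp$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) These derivatives are locally integrable by the Marcinkiewicz condition. An
everywhere differentiable function of one variable with locally integrable
derivative is locally absolutely continuous \cite[Theorem 7.21]{RudR}. We may
therefore integrate by parts, one derivative at a time, along almost every line
parallel to a coordinate axis.

(ii) Each $m_\ve$ is bounded and, having first order partial derivatives, is
continuous in each variable separately. Since $m(\cdot,a)$ is the Poisson
integral of the functions $m_\ve(\cdot,a)$, dominated convergence shows that $m$
is separately continuous on $\Rdp$. (If $n=0$, then simply $m=m_\ve$.) By
Lemma \ref{lem:decay}, whose proof uses (i) but not (ii), the Fourier transform
of $MG$ is integrable. So $m$ agrees almost everywhere with a continuous function
$\tilde m$, and the two have the same mean over every box. Shrinking the sides of
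a box to a point, one side after another, gives $m=\tilde m$ everywhere.
\end{proof}

\end{document}
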